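\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\mff}{\mathfrak f}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hd}{\mathcal H^d}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Vanishing viscosity with $BV$ flux]{Vanishing viscosity for scalar conservation laws with $BV$ flux: convergence and its failure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study multidimensional scalar conservation laws whose flux has bounded variation in time and space. If the divergence of the flux has no Cantor part, the standard vanishing viscosity approximations converge strongly, for all data in an invariant interval, to the unique admissible solution. Neither genuine nonlinearity nor any restriction on the geometry of the jump set is needed.

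The condition on the Cantor part cannot be dropped. In every dimension $d\ge2$ we construct a continuous, genuinely nonlinear $BV$ flux for which the approximations have two distinct limits, both satisfying the entropy inequalities of Andreianov and Mitrovi\'c. In one dimension, weak convergence holds for every $BV$ flux.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Equations of the form
\begin{equation}\label{CL}
\pa_tu+\dv_x\mff(t,x,u)=S(t,x,u),\qquad u|_{t=0}=u_0,
\end{equation}
posed in $\Pi=(0,\infty)\times\R^d$, describe traffic, sedimentation and flow in porous media. When $\mff$ is smooth, Kruzhkov's theory \cite{Kru} gives a unique entropy solution, which is the limit as $\eps\to0$ of the solutions of
\begin{equation}\label{visc}
\pa_tu_\eps+\dv_x\mff(t,x,u_\eps)=S(t,x,u_\eps)+\eps\Delta_xu_\eps,\qquad u_\eps|_{t=0}=u_0 .
\end{equation}
We ask how much of this survives when $\mff(\cdot,\cdot,k)$ is merely of bounded variation.

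\subsection{Discontinuous fluxes and entropy inequalities}
We write $X=(t,x)$ and $F(X,k)=(k,\mff(X,k))$, and we denote by $\Div$ the divergence in $X$. Recall that $\mff$ is \emph{genuinely nonlinear} if, for a.e.\ $X$ and all $\zeta\ne0$, the function $\zeta\cdot F(X,\cdot)$ is constant on no interval. For such $BV$ fluxes, Panov \cite{Pan} proved the existence of solutions satisfying entropy inequalities in which the singular part of $\dv_x\mff(\cdot,k)$ is estimated by its total variation. These do not give uniqueness \cite{AKR}. Andreianov and Mitrovi\'c \cite{AM} proposed to require instead, for all $k$,
\begin{multline}\label{AMineq}
\Div\bigl[\sgn(u-k)(F(X,u)-F(X,k))\bigr]\\
\le \sgn(u-k)S(X,u)-\sgn(p_u-k)\dv_x\mff(\cdot,k),
\end{multline}
where $p_u$ is some Borel function equal to $u$ a.e. They left the general $BV$ case open. The closest known results are the following.

\smallskip\noindent
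1. In \cite{AM}, well-posedness is proved for genuinely nonlinear, piecewise Lipschitz fluxes whose interfaces can be flattened by suitable changes of variables. The viscosity is adapted to the interfaces. The approximation \eqref{visc} itself is treated for a flat interface there, and for a $C^2$ graph in \cite{AKRnhm}.

\smallskip\noindent
2. Crasta, De Cicco and De Philippis \cite{CDD} proved uniqueness of $BV$ solutions for $SBV$ fluxes. With Ghiraldin \cite{CDDG}, they obtained traces and uniqueness for bounded solutions under genuine nonlinearity. These papers do not prove convergence of \eqref{visc}.

\smallskip\noindent
3. Mitrovi\'c \cite{M25,M26} constructed solutions by flattening interfaces locally and patching. In \cite{M26} genuine nonlinearity is removed. The flux there is independent of $t$ and piecewise $C^2$, and its interfaces are $C^2$ outside a negligible closed set.

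\smallskip\noindent
4. For $d=1$, Bressan, Guerra and Shen \cite{BGS} proved weak convergence of \eqref{visc} for fluxes with a regulated coefficient.

\subsection{Assumptions on the flux}
The datum $u_0$ is measurable, with values in an interval $[a,b]$. We use three hypotheses.
\begin{itemize}
\item[(H1)] $\mff$ and $S$ are bounded, measurable in $X$, and $L$-Lipschitz in $k\in[a,b]$. Moreover $\dv_x\mff(\cdot,a)\le S(\cdot,a)$ and $\dv_x\mff(\cdot,b)\ge S(\cdot,b)$.
\item[(H2)] $D_XF(\cdot,k)=M(\cdot,k)\sigma$ for all $k$. Here $\sigma\ge0$ is a measure on $\Pi$, finite on bounded sets, and the matrix $M$ is Borel in $X$ and continuous in $k$, with $|M|\le1$.
\item[(H3)] There is a countable union $\Sigma$ of $C^1$ hypersurfaces of $\Pi$ on which the singular part of $\dv_x\mff(\cdot,k)$ is concentrated, for every $k$.
\end{itemize}
Hypothesis (H2) holds if $\mff=\mathcal F(c(X),u)$ with $\mathcal F\in C^1$ and $c\in BV\cap L^\infty$. Hypothesis (H3) says that the \emph{divergence} has no Cantor part; the full derivative may have one. The set $\Sigma$ may be dense, of infinite measure, and orthogonal to the time axis. The piecewise Lipschitz fluxes of \cite{AM} satisfy (H1)--(H3) after subtracting $\mff(\cdot,a)$, which depends only on $t$. For those of \cite{M26}, see Remark~\ref{rem:gamma}.

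\subsection{Results and methods}
We prove the following.

\smallskip\noindent$\bullet$ Under (H1)--(H3), the whole family $(u_\eps)$ converges in $L^1_{loc}$ to the unique admissible solution (Theorems~\ref{th:uniq} and \ref{th:conv}). This solution satisfies \eqref{AMineq}, and no other solution of \eqref{AMineq} has strong traces on $\Sigma$ (Proposition~\ref{prop:AM}).

\smallskip\noindent$\bullet$ Without (H3), both the convergence of \eqref{visc} and uniqueness for \eqref{AMineq} fail in every dimension $d\ge2$. They fail even for a continuous, genuinely nonlinear flux (Theorem~\ref{th:counter}).

\smallskip\noindent$\bullet$ If $d=1$ and $S=0$, then $(u_\eps)$ converges weakly for every $BV$ flux satisfying (H1) (Proposition~\ref{prop:1d}).

\smallskip
We compare two Young measure limits of \eqref{visc}, in the manner of DiPerna \cite{DP}. Away from $\Sigma$ we double the variables, using the anisotropic kernels of Bouchut and Ambrosio \cite{Bou,Amb}. On $\Sigma$ we use weak traces and the blow-up method of Vasseur \cite{Vas}. The main new step is to magnify each viscous sequence at its own scale. This gives two random solutions of one flat problem with viscosity $1$, which can be compared with each other. Comparison with viscous profiles, as in \cite{AKR,AM}, serves only to identify the limit.

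\subsection{Plan of the paper}
Section~\ref{sec:pos} contains the well-posedness theory. Section~\ref{sec:neg} deals with the Cantor part.

\section{Fluxes whose divergence has no Cantor part}\label{sec:pos}

We assume (H1)--(H3). Write $\sigma=\sigma^a\,dX+\sigma^s$, and let $A(X,k)=\sigma^a\operatorname{trace}M(X,k)$ be the density of the absolutely continuous part of $\dv_x\mff(\cdot,k)$. For a Lipschitz function $G$ put
\[
q_G(u,v)=\one_{u>v}\,(G(u)-G(v)),\qquad q=q(X;u,v)=q_{F(X,\cdot)}(u,v).
\]
A probability measure written in place of $u$ or $v$ means that this variable is integrated out, independently of the other one. Such averages are also denoted by $\langle\cdot\rangle$. With $\rho_\nu(\xi)=\nu((\xi,\infty))$ we have
\begin{equation}\label{kin}
q_G(\nu^1,\nu^2)=\int G'(\xi)\,\rho_{\nu^1}(\xi)\,(1-\rho_{\nu^2}(\xi))\,d\xi .
\end{equation}
Functions are identified with Dirac Young measures.

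\subsection{Weak traces and the notion of solution}
A Young measure $(\nu_X)$ on $[a,b]$ is a \emph{quasi-solution with remainder} $\mu$, where $\mu\ge0$ is a Radon measure, if for all $k\in[a,b]$
\begin{equation}\label{quasi}
\begin{aligned}
\Div q(\nu,k)&\le\langle\one_{u>k}(S(X,u)-A(X,k))\rangle+\mu,\\
\Div q(k,\nu)&\le\langle\one_{k>u}(A(X,k)-S(X,u))\rangle+\mu .
\end{aligned}
\end{equation}
In particular, both divergences are measures. We say that $\nu$ \emph{attains} $u_0$ if $h^{-1}\int_0^h\int_{B_R}\langle|u-u_0|\rangle\,dx\,dt\to0$ as $h\to0$, for all $R$.

Let $\Gamma$ be a $C^1$ hypersurface. It locally separates two open sets $\Omega^\pm$, and its unit normal $n$ points into $\Omega^+$. We recall from \cite{ACM} that a bounded field $B$ with measure divergence has normal traces $\tr^\pm B$, bounded by $\|B\|_\infty$, such that
\begin{equation}\label{GG}
\int_{\Omega^\pm}B\cdot\nabla\varphi+\int_{\Omega^\pm}\varphi\,d\Div B=\mp\int_\Gamma\varphi\,\tr^\pm B\,d\Hd .
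\end{equation}
Hence $\Div B=(\tr^+B-\tr^-B)\Hd$ on $\Gamma$.

At $\Hd$-a.e.\ $X\in\Gamma$, the $BV$ functions $F(\cdot,k)$ have one-sided approximate limits $F^\pm(X,k)$. By (H1) these limits are uniform in $k$. We set $f^\pm=F^\pm(X,\cdot)\cdot n(X)$.

\begin{lemma}\label{lem:trace}
Let $\nu$ be a quasi-solution. For a.e.\ $X\in\Gamma$ there are probability measures $\nu^\pm$ on $[a,b]$ such that
\[
\tr^\pm q(\nu,k)=q_{f^\pm}(\nu^\pm,k),\qquad \tr^\pm q(k,\nu)=q_{f^\pm}(k,\nu^\pm).
\]
Moreover, every weak-$*$ limit $\bar\nu_Y$ of $\nu_{X+rY}$, as $r\to0$, satisfies $(f^\pm)'\rho_{\bar\nu_Y}=(f^\pm)'\rho_{\nu^\pm}$ for a.e.\ $\xi$ and a.e.\ $Y$ with $\pm n\cdot Y>0$.
\end{lemma}

\begin{proof}
We treat the sign $+$. For a.e.\ $X$ and all $k$ in a countable dense set, $X$ is a Lebesgue point of $\tr^+q(\nu,k)$, with value $E(k)$, and
\[
|\Div q(\nu,k)|(B_r(X)\cap\Omega^+)=o(r^d).
\]
The function $E$ is Lipschitz. Let $H=\{n\cdot Y>0\}$. Rescale \eqref{GG}, let $r\to0$, and differentiate in $k$ using \eqref{kin}. For a.e.\ $\xi$ and all test functions $\varphi$ we get
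\[
\int_H\rho_{\bar\nu_Y}(\xi)\,\pa_\xi F^+(X,\xi)\cdot\nabla\varphi\,dY=E'(\xi)\int_{\pa H}\varphi .
\]
If $(f^+)'(\xi)\ne0$, this is a transport equation with constant velocity transversal to $\pa H$ and constant boundary data. Thus $(f^+)'\rho_{\bar\nu_Y}=-E'$ in $H$. If $(f^+)'(\xi)=0$, concentrating $\varphi$ on $\pa H$ gives $E'(\xi)=0$, so the same identity holds.

Define $\nu^+$ as the average of one such $\bar\nu_Y$ over a ball in $H$. The first formula follows since $E(b)=0$. The second follows from $q(k,\nu)=q(\nu,k)-q(\nu,a)+F(k)-F(a)$.
\end{proof}

\begin{definition}\label{def}
A weak solution $u:\Pi\to[a,b]$ of \eqref{CL} is \emph{admissible} if it attains $u_0$, is a quasi-solution with remainder concentrated on $\Sigma$, and for $\Hd$-a.e.\ $X\in\Sigma$ there is $p\in[a,b]$ such that
\begin{equation}\label{otto}
\begin{aligned}
q_{f^+}(\nu^+,k)&\le0\le q_{f^-}(\nu^-,k)&&\text{for }k\ge p,\\
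q_{f^+}(k,\nu^+)&\le0\le q_{f^-}(k,\nu^-)&&\text{for }k\le p .
\end{aligned}
\end{equation}
Here $\nu^\pm$ are given by Lemma~\ref{lem:trace} applied to $u$.
\end{definition}

Condition \eqref{otto} is Otto's weak Dirichlet condition \cite{Otto}, imposed on both sides with the same datum $p$. The reading of the interface value as a common boundary datum is taken from \cite{AC}.

\subsection{Uniqueness and $L^1$ contraction}

\begin{theorem}\label{th:uniq}
Assume (H1)--(H3). If $u,v$ are admissible solutions with data $u_0,v_0$, then for all $R$ and a.e.\ $t$,
\begin{equation}\label{contr}
\int_{B_R}(u-v)^+(t,x)\,dx\le e^{Lt}\int_{B_{R+Lt}}(u_0-v_0)^+\,dx .
\end{equation}
\end{theorem}

In the next two lemmas, $\nu^1,\nu^2$ are quasi-solutions with a common remainder $\mu$, and $\lambda=dX+\sigma+\mu$. Let $K\ge0$ be a smooth kernel of mass one supported in $B_1$. Put
\[
W=q(X;\nu^1_X,\nu^2_X),\qquad W_r(X)=\int K(h)\,q(X;\nu^1_X,\nu^2_{X-rh})\,dh .
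\]
Then $W_r\to W$ in $L^1_{loc}$ as $r\to0$.

\begin{lemma}\label{lem:double}
For every test function $\varphi\ge0$ and small $r$,
\begin{equation}\label{roughW}
-\int W_r\cdot\nabla\varphi\le C\int\sup_{B_r(X)}\varphi\;d\lambda(X).
\end{equation}
Moreover,
\begin{equation}\label{sharpW}
\Div W\le L\langle(u-v)^+\rangle+2\mu+C\,\sigma|_\Sigma ,
\end{equation}
and the first term on the right can be omitted if $S=0$.
\end{lemma}

\begin{proof}
Use the test function $\varphi(X)r^{-d-1}K((X-Y)/r)$. Insert it in the first inequality \eqref{quasi} for $\nu^1_X$ with $k=v$, and in the second for $\nu^2_Y$ with $k=u$. Integrate out the remaining variables and add. With $Y=X-rh$ and $\delta_rF(k)=(F(X,k)-F(Y,k))/r$, this gives
\begin{multline}\label{doubled}
-\int W_r\cdot\nabla\varphi\le\iint\varphi\,\bigl\langle\one_{u>v}(\delta_rF(u)-\delta_rF(v))\bigr\rangle\cdot\nabla K(h)\,dh\,dX\\
+\iint\varphi K(h)\bigl\langle\one_{u>v}\bigl(A(Y,u)-A(X,v)+S(X,u)-S(Y,v)\bigr)\bigr\rangle\,dh\,dX\\
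+\int\varphi\,d\mu+\iint K(h)\varphi(Y+rh)\,dh\,d\mu(Y).
\end{multline}
As a measure, $\delta_rF(k)$ is the average over $s\in(0,1)$ of the translates of $M(\cdot,k)h\,\sigma$ by $srh$. This proves \eqref{roughW}.

Now let $r\to0$, splitting $\sigma$ into its two parts. The absolutely continuous part of $\delta_rF$ tends to $\sigma^aMh$ in $L^1_{loc}(\Pi;C[a,b])$. Also $\int h_i\pa_jK\,dh=-\delta_{ij}$, and $\one_{u>v}(G(u)-G(v))$ is continuous whenever $G$ is. So the contribution of this part tends to
\[
-\int\varphi\,\langle\one_{u>v}(A(X,u)-A(X,v))\rangle\,dX,
\]
which cancels the limit of the terms containing $A$. The terms containing $S$ give at most $L\int\varphi\langle(u-v)^+\rangle$. Bounding the singular part by its supremum over $k$, we obtain
\begin{gather*}
\Div W\le L\langle(u-v)^+\rangle+2\mu+2\Lambda_K\sigma^s,\\
\Lambda_K(X)=\int\sup_k|\nabla K(h)\cdot M(X,k)h|\,dh .
\end{gather*}
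Thus $\Div W$ is a measure, and we may replace $\Lambda_K$ by its infimum over a countable $C^1$-dense family of kernels.

Alberti's theorem \cite{Alb} states that the singular part of the derivative of a vector-valued $BV$ function has rank one. Apply it to $(F(\cdot,k_1),\dots,F(\cdot,k_m))$ for all finite sets of rational $k_i$. It gives, $\sigma^s$-a.e., $M(X,k)=\eta(X,k)\otimes n(X)$ with a unit vector $n$ independent of $k$. Outside $\Sigma$ we have $\eta\cdot n=0$ by (H3). There
\[
\Lambda_K\le C\int|\nabla^\perp K|\,|n\cdot h|\,dh,
\]
where $\nabla^\perp$ is the gradient orthogonal to $n$. This is arbitrarily small for product kernels that are thin in the direction $n$, which proves \eqref{sharpW}.
\end{proof}

From now on we work near a point of $\Gamma$, in rotated coordinates in which $\Gamma$ is the graph of a $C^1$ function with slope at most $1/10$. Let $\vec e$ be the vertical unit vector, pointing into $\Omega^+$. Fix a smooth $\kappa\ge0$ of mass one supported in $B_1(5\vec e)$, and put
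\[
\chi_r(X)=\int\one_{\Omega^+}(X-rY)\kappa(Y)\,dY .
\]
Then $\chi_r\to\one_{\Omega^+}$, and $\chi_r$ vanishes within distance $2r$ of $\Omega^-$. For every bounded field $B$ supported in the chart,
\begin{equation}\label{chi}
\int B\cdot\nabla\chi_r=\int_\Gamma\int\kappa(Y)\,B(X+rY)\cdot n(X)\,dY\,d\Hd(X).
\end{equation}

\begin{lemma}\label{lem:trW}
A.e.\ on $\Gamma$, $\tr^+W\le q_{f^+}(\nu^{1,+},\nu^{2,+})$ and $\tr^-W\ge q_{f^-}(\nu^{1,-},\nu^{2,-})$.
\end{lemma}

\begin{proof}
Apply \eqref{roughW} to $\varphi\chi_r$, and use \eqref{chi} with $B=\varphi W_r$. For a.e.\ $X\in\Gamma$, along any sequence on which both blow-ups converge, the inner integral in \eqref{chi} tends to
\[
\varphi(X)\iint\kappa(Y)K(h)\,q_{f^+}(\bar\nu^1_Y,\bar\nu^2_{Y-h})\,dh\,dY .
\]
By Lemma~\ref{lem:trace} and \eqref{kin}, this equals $\varphi(X)\,q_{f^+}(\nu^{1,+},\nu^{2,+})$. Dominated convergence and \eqref{GG} give
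\[
\int_\Gamma\varphi\,\bigl(\tr^+W-q_{f^+}(\nu^{1,+},\nu^{2,+})\bigr)\,d\Hd\le\int_{\Omega^+}\varphi\,d(C\lambda+|\Div W|).
\]
Concentrating $\varphi$ on $\Gamma$ proves the first inequality. Reversing $n$ proves the second.
\end{proof}

\begin{lemma}\label{lem:kato}
Let $\nu^1,\nu^2$ be quasi-solutions with remainders concentrated on $\Sigma$, attaining $u_0,v_0$. Assume that
\begin{equation}\label{diss}
q_{f^+}(\nu^{1,+},\nu^{2,+})\le q_{f^-}(\nu^{1,-},\nu^{2,-})\qquad\Hd\text{-a.e.\ on }\Sigma .
\end{equation}
Then \eqref{contr} holds with $\langle(u-v)^+\rangle$ on the left.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:trW}, $\Div W\le0$ on $\Sigma$. Together with \eqref{sharpW}, this gives $\Div W\le L\langle(u-v)^+\rangle$ in $\Pi$. The time component of $W$ is $\langle(u-v)^+\rangle$, and the spatial part is at most $L$ times as large. Integrate over cones and use Gronwall's lemma.
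\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:uniq}]
We check \eqref{diss}. Let $p_1,p_2$ be the values in \eqref{otto} for $u,v$. Suppose first that $p_1\le p_2$. Splitting the integral \eqref{kin} at $p_1$ gives the identity
\[
q_G(z,z')=q_G(z,\max(z',p_1))+q_G(\min(z,p_1),z').
\]
Apply the first line of \eqref{otto} for $u$ to the first term, and the second line for $v$ to the second term. The left side of \eqref{diss} is then nonpositive and the right side nonnegative.

If $p_1>p_2$, exchange $u$ and $v$ and use $q_G(z,z')=q_G(z',z)+G(z)-G(z')$. The extra terms cancel by the Rankine--Hugoniot relation $\int f^+d\nu^{i,+}=\int f^-d\nu^{i,-}$.
\end{proof}

\subsection{Convergence of the viscous approximations}
Extend $\mff$ and $S$ by constants in $k$ outside $[a,b]$. Duhamel's formula gives a unique solution $u_\eps$ of \eqref{visc} that is bounded on bounded time intervals. It lies in $L^2_{loc}H^1_{loc}$. For fixed $\eps$, it depends continuously on $\mff$ in the uniform norm.

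Subtract the constant $k$, write $-\dv_x\mff(\cdot,k)$ as a source, and test with Lipschitz approximations of $\one_{u_\eps>k}$. In the pairing with the measure $\dv_x\mff(\cdot,k)$, first mollify the test function. Denoting the singular part of this measure by $\dv^s\mff(k)$, we obtain
\begin{equation}\label{V}
\begin{aligned}
\Div q(u_\eps,k)&\le\eps\Delta_x(u_\eps-k)^++\one_{u_\eps>k}(S(u_\eps)-A(k))+(\dv^s\mff(k))^-,\\
\Div q(k,u_\eps)&\le\eps\Delta_x(k-u_\eps)^++\one_{k>u_\eps}(A(k)-S(u_\eps))+(\dv^s\mff(k))^+ .
\end{aligned}
\end{equation}
This does not use (H3). Taking $k=b$ and $k=a$, we see from (H1) that $a\le u_\eps\le b$.

Call \emph{viscous limit} any Young measure $\nu$ generated by $u_\eps$ along a sequence $\eps\to0$. It is a quasi-solution with remainder $C\sigma|_\Sigma$. Indeed, one passes to the limit in \eqref{V} for all $k$ that are atoms of $\nu_X$ only on a null set, and then uses one-sided limits in $k$.

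A viscous limit also attains $u_0$. Testing \eqref{V} up to $t=0$ gives, for all $k$ and all test functions $\varphi(x)\ge0$,
\[
\limsup_{h\to0}\frac1h\int_0^h\!\!\int\langle|u-k|\rangle\varphi\le\int|u_0-k|\varphi .
\]
It remains to approximate $u_0$ by continuous functions and use a partition of unity.

For $X\in\Gamma$, let $n_x$ be the spatial part of $n$, and let $\alpha=|n_x|^2$. If $\alpha>0$, extend $f^\pm$ to Lipschitz functions on $\R$ in any way. A \emph{profile} is a bounded solution of
\[
\alpha R'(y)=f^{\pm}(R(y))-s\quad\text{for }\pm y>0,
\]
continuous at $0$, where $s$ is a constant. It has limits $c^\pm$ at $\pm\infty$, and $f^\pm(c^\pm)=s$.

\begin{lemma}\label{lem:layer}
Let $\nu^1,\nu^2$ be viscous limits, possibly along different sequences, and let $\Gamma$ be any $C^1$ hypersurface. At a.e.\ point of $\Gamma$ the inequality in \eqref{diss} holds, and every profile satisfies
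\begin{equation}\label{prof}
q_{f^+}(\nu^{1,+},c^+)\le q_{f^-}(\nu^{1,-},c^-).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: inner solutions.} Let $\nu$ be a viscous limit. For $X$ in a compact piece of $\Gamma$, put $U^X_\eps(Y)=u_\eps(X+\eps Y)$, with $u_\eps$ frozen before some positive time below that piece. On bounded sets, for small $\eps$, these functions solve a heat equation whose right side is a bounded function plus the spatial divergence of a bounded field. They are therefore uniformly H\"older continuous, and lie in a compact subset of $C(\R^{1+d})$.

Along a subsequence, the maps $X\mapsto U^X_\eps$ generate a Young measure $(P_X)$ on this compact set. For a.e.\ $X$, the rescaled fluxes converge in $L^1_{loc}$, uniformly in $k$. Hence $P_X$-a.e.\ function $U$ solves
\begin{equation}\label{flat}
\Div F^{\sgn y}(X,U)=\Delta_xU\quad\text{in }\R^{1+d},\qquad y=n\cdot Y .
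\end{equation}

Move the base point along the graph by $\eps\tau$, with $\tau$ a fixed horizontal vector. This does not change the Young measure. On the other hand, it translates $U_\eps^X$ by the tangent vector above $\tau$, up to $o(1)$. So for a.e.\ $X$, the law $P_X$ is invariant under translations orthogonal to $n$.

Let $\E$ denote expectation under $P_X$. The law $\omega_y$ of $U(Y)$ and the quantity $e(y)=(\E|\nabla_xU(Y)|^2)^{1/2}$ depend only on $y$. For Lipschitz $G$,
\begin{equation}\label{ebound}
\Bigl|\alpha\frac d{dy}\E\,G(U)\Bigr|\le\operatorname{Lip}(G)\,e(y).
\end{equation}
On each half-line, the expected energy identity for \eqref{flat} reads $e^2=G_1'+G_2''$ with bounded functions $G_1,G_2$. Therefore $\int_{|y|>1}e^2\,dy<\infty$.

\smallskip\noindent
\emph{Step 2: matching with the weak traces.} Test the first inequality \eqref{V} with $\varphi\chi_{N\eps}$, where $N\in\mathbb N$ and $\varphi\ge0$. The viscous term is at most $CN^{-1}\int_\Gamma\varphi+o(1)$. Use \eqref{chi}, let $\eps\to0$, and concentrate $\varphi$ on $\Gamma$ as in Lemma~\ref{lem:trW}. For a.e.\ $X$ and all $k$, $N$, we get
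\[
q_{f^+}(\nu^+,k)\le\int\kappa(Y)\,q_{f^+}(\omega_{Nn\cdot Y},k)\,dY+\frac CN .
\]
By the entropy inequality for \eqref{flat}, the function
\[
T_k(y)=q_{f^+}(\omega_y,k)-\alpha\frac d{dy}\E(U-k)^+
\]
is nonincreasing for $y>0$. Its second term contributes $O(1/N)$ to the average above. Letting $N\to\infty$, we find $q_{f^+}(\nu^+,k)\le T_k(+\infty)$.

Choose $y_m\to+\infty$, outside a null set, such that $e(\pm y_m)\to0$ and $\omega_{\pm y_m}$ converge weakly to some $\omega^\pm$. By \eqref{ebound}, $T_k(+\infty)=q_{f^+}(\omega^+,k)$. The same argument applies to the second inequality \eqref{V} and to the other side of $\Gamma$. Thus
\begin{equation}\label{match}
\begin{aligned}
q_{f^+}(\nu^+,k)&\le q_{f^+}(\omega^+,k),& q_{f^+}(k,\nu^+)&\le q_{f^+}(k,\omega^+),\\
q_{f^-}(\nu^-,k)&\ge q_{f^-}(\omega^-,k),& q_{f^-}(k,\nu^-)&\ge q_{f^-}(k,\omega^-).
\end{aligned}
\end{equation}
The inequalities in the first column extend to all real $k$. Indeed, for $k<a$ both sides change by the same constant, and for $k>b$ they vanish.

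\smallskip\noindent
\emph{Step 3: comparison.} Let $U^1,U^2$ be independent inner solutions associated with $\nu^1,\nu^2$, and use a common sequence $y_m$. Both solve \eqref{flat}. The parabolic Kato inequality for their difference shows that
\[
q_{f^{\sgn y}}(\omega^1_y,\omega^2_y)-\alpha\frac d{dy}\E(U^1-U^2)^+
\]
is nonincreasing on the whole line. As in \eqref{ebound}, its second term tends to zero at $y=\pm y_m$. Integrating \eqref{match} in $k$, twice on each side, we conclude that
\[
q_{f^+}(\nu^{1,+},\nu^{2,+})\le q_{f^+}(\omega^{1,+},\omega^{2,+})\le q_{f^-}(\omega^{1,-},\omega^{2,-})\le q_{f^-}(\nu^{1,-},\nu^{2,-}).
\]

When $\alpha>0$, any extension of $f^\pm$ comes from an extension of the spatial part of $F^\pm$. So $R(n\cdot Y)$ solves \eqref{flat} for every profile $R$. Using it in place of $U^2$ gives \eqref{prof}.
\end{proof}

The vanishing viscosity germ \cite{Die,AKR} consists of the pairs $(u^-,u^+)$ such that $f^-(u^-)=f^+(u^+)=:s$ and, for some $p$ between $u^-$ and $u^+$,
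\begin{equation}\label{germ}
\begin{aligned}
(u^+-u^-)(f^--s)&\ge0&&\text{between $u^-$ and $p$},\\
(u^+-u^-)(f^+-s)&\ge0&&\text{between $p$ and $u^+$}.
\end{aligned}
\end{equation}
Direct substitution shows that \eqref{germ} implies \eqref{otto} for $\nu^\pm=\delta_{u^\pm}$.

\begin{theorem}\label{th:conv}
Assume (H1)--(H3), and let $u_0:\R^d\to[a,b]$ be measurable. As $\eps\to0$, the solutions $u_\eps$ of \eqref{visc} converge in $L^1_{loc}$ to the unique admissible solution $u$ of \eqref{CL}. Moreover, $u\in C([0,\infty);L^1_{loc}(\R^d))$.
\end{theorem}

\begin{proof}
\emph{Convergence.} By Lemmas~\ref{lem:layer} and \ref{lem:kato}, any two viscous limits satisfy $\langle(u-v)^+\rangle=0$. So all viscous limits equal the same Dirac measure $\delta_{u(X)}$. Hence $u_\eps\to u$ in $L^1_{loc}$, and $u$ is a weak solution. It remains to prove \eqref{otto} and the continuity in time.

\smallskip\noindent
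\emph{The traces can be taken to be Dirac measures.} Let $\Gamma$ be any $C^1$ hypersurface. For $k_1<k_2$ in $[a,b]$, let $w=\min(\max(u,k_1),k_2)$. Then $q(w,k)=0$ for $k\ge k_2$, while for $k\le k_2$
\[
q(w,k)=q(u,\max(k,k_1))-q(u,k_2)+q(k_1,k).
\]
There is a symmetric formula for $q(k,w)$. So $w$ is a quasi-solution with some remainder. Apply Lemma~\ref{lem:trW} to the pair $(w,w)$, for which $W=0$. With $\rho^\pm=\rho_{\nu^\pm}$, it gives
\[
\pm\int_{k_1}^{k_2}(f^\pm)'\rho^\pm(1-\rho^\pm)\,d\xi\ge0 .
\]
Taking all rational $k_1,k_2$, we find that $\pm(f^\pm)'\rho^\pm(1-\rho^\pm)\ge0$ a.e. Lemma~\ref{lem:layer} with $\nu^1=\nu^2=u$ says that the sum of the integrals of these two functions is nonpositive. Thus both vanish. If $u^\pm$ is a median of $\nu^\pm$, then $(f^\pm)'\rho^\pm=(f^\pm)'\one_{\xi<u^\pm}$ a.e., and we may replace $\nu^\pm$ by $\delta_{u^\pm}$.

\smallskip\noindent
\emph{The interface condition.} We have $f^-(u^-)=f^+(u^+)=:s$. If $u^-=u^+$, then \eqref{germ} is trivial. This is always the case when $\alpha=0$, since then $f^+=f^-$ is linear and injective. By the symmetry $u\mapsto-u$, we may therefore assume $\alpha>0$ and $u^-<u^+$.

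Let $p$ be the largest point of $[u^-,u^+]$ such that $f^-\ge s$ on $[u^-,p]$. If \eqref{germ} fails, there are $p<k_1<k_2<u^+$ with $f^-(k_1)<s$ and $f^+(k_2)<s$. Choose $s'<s$ larger than both these values, and extend $f^\pm$ so that they tend to $+\infty$ at $\pm\infty$.

Solve $\alpha R'=f^\pm(R)-s'$ with $R(0)=k_1$. For $y>0$, the solution stays below $k_2$ and is bounded below. For $y<0$, it stays above $k_1$ and is bounded above. So $R$ is a profile with $c^+<u^+$ and $c^->u^-$. Now \eqref{prof} reads $s-s'\le0$, a contradiction. Thus \eqref{germ} holds, and $u$ is admissible.

\smallskip\noindent
\emph{Continuity in time.} Take $\Gamma=\{t=t_0\}$ with $t_0>0$. The $BV$ function $t\mapsto\int\varphi\,(u-k)^+dx$ has one-sided limits $\int\varphi\,(u^\pm-k)^+dx$ at $t_0$, for all $\varphi$ and $k$, and $u^+=u^-$. So $u(t)$ has a strong essential limit at every $t_0>0$. At $t=0$ the same holds because $u$ attains $u_0$.
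\end{proof}

\subsection{Remarks on the notion of solution}

\begin{proposition}\label{prop:AM}
The admissible solution satisfies \eqref{AMineq} for all $k\in[a,b]$. Conversely, a weak solution with values in $[a,b]$ that attains $u_0$, satisfies \eqref{AMineq} and has strong one-sided traces on $\Sigma$ is admissible.
\end{proposition}

\begin{proof}
Let $u$ be admissible. Put $p_u=u$ outside $\Sigma$. On $\Sigma$, let $p_u$ be the least $p$ satisfying \eqref{otto}, which is measurable. Outside $\Sigma$, \eqref{AMineq} is the sum of the two inequalities \eqref{quasi}. On $\Sigma$, write the Kruzhkov flux as
\[
q(u,k)+q(k,u)=2q(u,k)-F(u)+F(k)=2q(k,u)+F(u)-F(k).
\]
Use these three expressions for $k=p_u$, $k>p_u$ and $k<p_u$ respectively. By \eqref{otto}, the jump of the normal trace is at most $-\sgn(p_u-k)(f^+(k)-f^-(k))$, as required.

Conversely, combining \eqref{AMineq} with the equation and taking one-sided limits in $k$ gives \eqref{quasi} with $\mu=C\sigma|_\Sigma$. Suppose, say, that $u^-<u^+$. For $u^-<k<u^+$, the part of \eqref{AMineq} on $\Sigma$ reads
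\[
2s\le f^+(k)+f^-(k)-\sgn(p_u-k)(f^+(k)-f^-(k)).
\]
This is \eqref{germ}, with $p$ the projection of $p_u$ onto $[u^-,u^+]$.
\end{proof}

Under the hypotheses of \cite{AM}, strong traces exist. So the solution constructed there by adapted viscosities is also the limit of \eqref{visc}.

\begin{remark}\label{rem:gamma}
It suffices that (H2) and (H3) hold locally outside a closed set $\gamma\subset\overline\Pi$ with $\Hd(\gamma)=0$; the entropy inequalities are then imposed outside $\gamma$. Indeed, the arguments above are local. The inequality $\Div W\le L\langle(u-v)^+\rangle$ extends across $\gamma$, because $W$ is bounded and $\gamma$ can be cut off by functions with arbitrarily small gradient in $L^1$. This covers the fluxes of \cite{M26} that are uniformly Lipschitz in $u$.
\end{remark}

\section{Fluxes whose divergence has a Cantor part}\label{sec:neg}

In this section $S=0$.

\subsection{One space dimension}
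The next result combines Theorem~\ref{th:conv} with the comparison of primitives used in \cite{BGS}.

\begin{proposition}\label{prop:1d}
Let $d=1$. Assume (H1), and that each $\mff(\cdot,k)$ has bounded variation on bounded subsets of $\Pi$. Then $(u_\eps)$ converges weakly-$*$ in $L^\infty(\Pi)$.
\end{proposition}

\begin{proof}
Take a grid $(k_i)$ of step at most $\eta$ containing $a$ and $b$. Put $\mff^\eta(\cdot,k_i)=\eta\lfloor\mff(\cdot,k_i)/\eta+\theta\rfloor$, and interpolate linearly in $k$. By the coarea formula, for a.e.\ $\theta\in(0,1)$ these functions are piecewise constant and locally $BV$. Monotonicity in $x$ at $k=a,b$ is preserved. So $\mff^\eta$ satisfies (H1)--(H3), and $|\mff^\eta-\mff|\le C\eta$.

The difference $u_\eps-u_\eps^\eta$ of the two viscous solutions is $\pa_xz$, where $z$ is bounded on bounded time intervals, $z(0,\cdot)=0$, and
\[
\pa_tz+B\,\pa_xz-\eps\pa_{xx}z=(\mff^\eta-\mff)(X,u^\eta_\eps)
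\]
with a bounded coefficient $B$. The maximum principle gives $|z|\le C\eta t$. Since $(u^\eta_\eps)_\eps$ converges for each $\eta$, the family $(u_\eps)$ is Cauchy in the sense of distributions.
\end{proof}

\subsection{Failure of convergence in higher dimensions}
Let $[a,b]=[-1,7]$. Fix a piecewise polynomial $C^1$ function $g\ge0$ with $g=1$ on $[0,6]$ and $g(-1)=g(7)=0$. Let $\vec e_2$ be the unit vector in the direction $x_2$.

\begin{theorem}\label{th:counter}
Let $d\ge2$. There exist $\Phi\in C^1([a,b];\R^d)$ and a bounded continuous function $c\in BV_{loc}(\R^{1+d})$ such that
\[
\mff(t,x,u)=\Phi(u)-c(t,x)\,g(u)\,\vec e_2
\]
satisfies (H1) and (H2), is genuinely nonlinear, and has the following property. For $u_0=0$, the family $(u_\eps)$ has two distinct limit points in $L^1_{loc}$. Both are weak solutions of \eqref{CL} that attain $u_0$ and satisfy \eqref{AMineq}.
\end{theorem}

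We first describe the mechanism; this paragraph is not used in the proof. On $[0,6]$ the equation has the source $\pa_{x_2}c$, which is close to a positive measure on a nested family of thin slabs. The values of $u$ are divided into ranges $I_0,I_1,\dots$, each with its own transport velocity. Mass created in the highest range is carried sideways and falls into the next one, and so on. At level $j$ it is spread over a fraction $p_j$ of the distance between slabs. The capacity of each range forces $p_jp_{j+1}=\frac12$. If the viscosity resolves exactly $m$ levels, then $p_{m+1}=1$. So $p_1$, which is visible at a fixed scale, depends on the parity of $m$.

Nested structures nearly tangent to the flow occur in \cite{ADM}. Defeating a regularization by alternating scales is familiar for linear transport by fields that are not $BV$; see for example \cite{DG}.

\subsection{Approximate solutions}
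Let $d=2$. Notation introduced below is local to this section. The letter $C$ denotes constants independent of $\eta$, $j$, $m$ and of the parameters $\omega_j$, $N_j$. For $j\ge0$ put
\begin{gather*}
s_j=2^{-j},\qquad n_j=(s_j^2,s_j,1),\\
V_j=(-s_{j+1}-s_{j+2},\;s_{j+1}s_{j+2}),\qquad \tau_j=(1,V_j).
\end{gather*}
Any three of the $n_j$ are linearly independent. The product $\tau_j\cdot n_i=(s_i-s_{j+1})(s_i-s_{j+2})$ vanishes for $i=j+1,j+2$ and is positive otherwise.

Fix a small $\eta>0$. Set $\omega_0=1$, $\varrho_0=2$ and $\varrho_{j+1}=\varrho_j/\omega_j$. For $j\ge1$ choose $\omega_j\in(0,\frac12)$ with $\varrho_j\omega_j\le\eta2^{-j}$. Let $N_0=1$; large integers $N_1,N_2,\dots$ will be chosen in turn.

Let $y_0=n_0\cdot(X-X_*)$. For $j\ge1$, let $y_j\in[0,1)$ be the fractional part of $N_jn_j\cdot(X-X_*)$. Define
\begin{gather*}
Z=\{0<n_i\cdot(X-X_*)<1,\ i=1,2\},\\
C_0=Z\cap\{0<y_0<1\},\qquad Z'=Z\cap\{1<y_0<2\}.
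\end{gather*}
The set $Z$ is a cylinder parallel to $\tau_0$. We fix $X_*$ so that $\overline{C_0}\subset\Pi$, and $T$ so that $\overline{Z'}\subset\{t<T\}$. Put
\[
C_j=C_{j-1}\cap\{y_j<\omega_j\},\qquad \chi_j=\one_{C_j},\qquad \mu_j=\tfrac12\varrho_{j+1}\chi_j .
\]
Finally, let $v_j=\tau_j/(N_j\,\tau_j\cdot n_j)$ and $\pa_j=v_j\cdot\nabla$. Away from the jumps of the fractional parts,
\[
\pa_jy_j=1,\qquad \pa_jy_{j+1}=\pa_jy_{j+2}=0 .
\]

Fix a depth $m\ge3$. Let $p_j=\frac12$ if $j\equiv m\pmod2$, and $p_j=1$ otherwise. For $1\le j\le m$ define
\begin{gather*}
\ell_j=\frac{p_jy_{j-1}}{\omega_{j-1}}+\gamma_j\Bigl(\min\Bigl(\frac{y_{j+2}}{p_j},1\Bigr)-y_{j+2}\Bigr),\\
\alpha_j=\one\{y_j<\max(\omega_j,\min(\ell_j,p_j))\},\qquad \beta_j=\one\{y_j<p_j\}.
\end{gather*}
Here $\gamma_j=p_j/(\omega_{j-1}\,\pa_{j-1}y_{j+2})>0$ for $j\le m-2$, and $\gamma_{m-1}=\gamma_m=0$. The bracket in $\ell_j$ is a continuous periodic function with values in $[0,\frac12]$. At the two ends we set
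\[
\chi_{-1}=\one_Z,\quad\alpha_0=\one_{y_0>0},\quad\alpha_{m+1}=\min(y_m/\omega_m,1),\quad\beta_{m+1}=1,\quad\beta_{m+2}=\tfrac12 .
\]
Since $p_{j+3}=p_{j+1}$, the choice of $\gamma_{j+1}$ gives
\begin{equation}\label{key}
\pa_j\ell_{j+1}=\beta_{j+3}/\omega_j\qquad(0\le j<m).
\end{equation}
The filling of the range $j$ is
\[
\theta_j=\chi_{j-1}\,\alpha_j\,\alpha_{j+1}\,\beta_{j+2}\qquad(0\le j\le m).
\]
These functions involve only $N_1,\dots,N_m$, and they take only the values $0$ and $1$ if $j<m$.

We have $\alpha_j=1$ on $C_j$, and $\alpha_j\le\beta_j$ for $1\le j\le m$. Consequently, a.e.,
\begin{equation}\label{nested}
\theta_{j+1}>0\ \Longrightarrow\ \theta_j=1,\qquad\text{and}\qquad\theta_m>0\text{ on }C_m .
\end{equation}

\begin{lemma}\label{lem:cascade}
Suppose that each $N_j$ exceeds a threshold depending only on $\eta$, the $\omega_i$, and $N_1,\dots,N_{j-1}$. Then for every $m\ge3$ there are measures $\pi_j\ge0$, with $\pi_0=0$ and $\pi_{m+1}=\mu_m$, such that
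\begin{equation}\label{balance}
\varrho_j\pa_j\theta_j=\pi_{j+1}-\pi_j+\mathcal E_j,\qquad\|\mathcal E_j\|\le C\eta2^{-j}\qquad(0\le j\le m).
\end{equation}
Moreover, for all $s\ge0$,
\[
\varrho_m\pa_m(\theta_m-s)^+\le\one_{\theta_m>s}\,\mu_m+\mathcal E'_m,
\]
where $\mathcal E_m'\ge0$ is independent of $s$ and $\|\mathcal E'_m\|\le C\eta$.
\end{lemma}

\begin{proof}
Write $\delta(\phi)=|\nabla\phi|^{-1}\mathcal H^2|_{\{\phi=0\}}$. For $1\le j\le m$ set
\[
\pi_j=\varrho_j\,\chi_{j-1}\beta_{j+1}\beta_{j+2}\,\one_{\omega_j<y_j<p_j}\;\delta(y_j-\ell_j).
\]
The number $\kappa_j=\pa_j\ell_j=p_j\,\pa_jy_{j-1}/\omega_{j-1}$ tends to zero as $N_j\to\infty$.

Take the $N_i$ so large that the unit cells of the coordinates $(y_i,y_{i+1},y_{i+2})$ have diameter at most $C$. Covering $C_0$ by such cells, we see that for any interval $I$ and constant $z$,
\begin{equation}\label{cells}
\bigl(\one_{y_{j\pm1}\in I}\,\delta(y_j-z)\bigr)(\overline{C_0})\le C|I| .
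\end{equation}
Also $\|\pi_j\|\le C\varrho_j$. Indeed, when $\pa_jy_{j-1}$ and $\kappa_j$ are small, a line of direction $v_j$ meets $\{y_j=\ell_j\}$ at most twice in each period of $y_j$.

Follow $\theta_j$ along such a line, on which $y_{j+1}$ and $y_{j+2}$ are constant. By \eqref{key}, $\alpha_{j+1}$ is nondecreasing within a period, and it equals $\beta_{j+1}$ once $y_j\ge\omega_j$. The factor $\alpha_j$ switches off only after that moment. All the changes of $\theta_j$ are listed below.

\smallskip\noindent$\bullet$ \emph{The growth of $\alpha_{j+1}$ for $0<y_j<\omega_j$.} For $j<m$ this is a jump on $\{y_{j+1}=\ell_{j+1}\}$, within $\omega_{j+1}<y_{j+1}<p_{j+1}$. By \eqref{key} and $\varrho_{j+1}=\varrho_j/\omega_j$, it contributes exactly $\pi_{j+1}$. For $j=m$ it contributes $\varrho_m\chi_m/(2\omega_m)=\mu_m$.

\smallskip\noindent$\bullet$ \emph{The jump at $y_j=0$, when $\alpha_{j+1}$ is already $1$ there.} This requires $j<m$ and $y_{j+1}\le\max(\omega_{j+1},\gamma_{j+1})$. By \eqref{cells}, its mass is at most $C\varrho_j(\omega_{j+1}+\gamma_{j+1})$.

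\smallskip\noindent$\bullet$ \emph{The fall of $\alpha_j$ at $y_j=\ell_j\in(\omega_j,p_j)$, for $j\ge1$.} It contributes $-(1-\kappa_j)\pi_j$.

\smallskip\noindent$\bullet$ \emph{The fall of $\alpha_j$ at $y_j=\omega_j$ or $y_j=p_j$, for $j\ge1$.} The first requires $\ell_j\le\omega_j$, hence $y_{j-1}\le2\omega_j$. The second requires $\ell_j\ge p_j$, hence $(1-\gamma_j)\omega_{j-1}\le y_{j-1}\le\omega_{j-1}$. By \eqref{cells}, the mass is at most $C\varrho_j(\omega_j+\gamma_j)$.

\smallskip\noindent$\bullet$ \emph{The jumps on $\pa C_{j-1}$, for $j\ge1$.} Their mass is at most $\varrho_j|v_j|\operatorname{Per}(C_{j-1})$. For $j=0$ there are none, since $\pa_0\one_Z=0$.

\smallskip
The errors containing $\omega_j$ or $\omega_{j+1}$ are at most $C\eta2^{-j}$ by the choice of these numbers. The quantities $\kappa_j$ and $|v_j|$ are made small by the choice of $N_j$, and $\gamma_j$ by that of $N_{j+2}$. This proves \eqref{balance}. The only upward jumps of $\theta_m$ lie on $\pa C_{m-1}$, so the last claim holds with $\mathcal E_m'=\varrho_m|\pa_m\chi_{m-1}|$.
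\end{proof}

Let $h_j=\varrho_j/(N_j\,\tau_j\cdot n_j)$, so that $h_j\tau_j=\varrho_jv_j$ and $h_0=16/3$. Put $\xi_j=h_0+\dots+h_{j-1}$, with $\xi_0=0$, and $I_j=[\xi_j,\xi_{j+1}]$. For large $N_j$ we have $\xi_\infty:=\lim\xi_j<6$. Define
\[
w_m=\sum_{j=0}^mh_j\theta_j .
\]
This function vanishes for small $t$.

Suppose that $G'=\tau_j$ on $I_j$ for $0\le j\le m$, and let $k=\xi_j+sh_j$ with $0\le s\le1$. If $j<m$, then \eqref{nested} gives
\[
q_G(w_m,k)=(1-s)\varrho_jv_j\theta_j+\sum_{i>j}\varrho_iv_i\theta_i .
\]
By \eqref{balance}, the divergence of this field is $\mu_m-s\pi_{j+1}-(1-s)\pi_j$ plus error terms. If $j=m$, then $q_G(w_m,k)=\varrho_mv_m(\theta_m-s)^+$. Since $w_m>\xi_m$ a.e.\ on $C_m$, we obtain for all $k\in[0,6]$
\begin{equation}\label{approx}
\Div q_G(w_m,k)\le\one_{w_m>k}\,\mu_m+\mathcal E,\qquad|\Div G(w_m)-\mu_m|\le\mathcal E,
\end{equation}
where $\mathcal E\ge0$ is independent of $k$ and $\|\mathcal E\|\le C\eta$.

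In $Z'$ we have $w_m=h_0\beta_1\beta_2$. Hence, with $\zeta=\one_{Z'}(\one_{y_2<1/2}-\one_{y_1<1/2})$,
\begin{equation}\label{parity}
\int w_m\,\zeta\,dX=(-1)^m\,h_0|Z'|/4 .
\end{equation}

\subsection{Proof of Theorem~\ref{th:counter}}
\emph{Step 1: the coefficient $c$.} Choose $\tilde\mu_j\in C_c^\infty(\Pi)$ with $\|\tilde\mu_j-\mu_j\|_{L^1}\le\eta\,\omega_{j+1}2^{-j}$. Put
\[
c_0=\int_{-\infty}^{x_2}\tilde\mu_0\,dx_2,\qquad c_j=c_{j-1}+N_j^{-1}\tilde\mu_{j-1}\bigl(\min(y_j/\omega_j,1)-y_j\bigr).
\]
These functions are Lipschitz. If $N_j$ is large, then $\|c_j-c_{j-1}\|_\infty$ is as small as we wish, and
\[
\nabla(c_j-c_{j-1})=(\mu_j-\mu_{j-1})\,n_j+r_j,\qquad\|r_j\|_{L^1}\le C\eta2^{-j}.
\]
We can also keep $\|\mu_j\|_{L^1}\le2|C_0|$, because $\|\mu_j\|_{L^1}\to\|\mu_{j-1}\|_{L^1}$ as $N_j\to\infty$.

With $n_\infty=(0,0,1)$, summation gives
\[
\nabla(c_m-c_0)=(\mu_m-\mu_0)n_\infty+\sum_{j=1}^m(\mu_j-\mu_{j-1})(n_j-n_\infty)+\sum_{j=1}^mr_j .
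\]
This is bounded in $L^1$, since $\sum|n_j-n_\infty|<\infty$. So $c_m$ converges uniformly to a bounded continuous function $c\in BV_{loc}$. The last component of each $n_j$ is $1$. Therefore
\begin{equation}\label{dc}
\|\pa_{x_2}c_m-\mu_m\|_{L^1}\le C\eta,
\end{equation}
and $\pa_{x_2}c$ is a nonnegative measure plus an $L^1$ function.

\smallskip\noindent
\emph{Step 2: the flux at depth $m$.} Once $N_{j+3}$ is chosen, we fix a function $\tilde V_j$ on $I_j$ with the following properties.
\begin{itemize}
\item Its components are $P_{ij}(\xi)e^{i\xi}$, $i=1,2$, with nonzero polynomials $P_{ij}$.
\item It vanishes at the ends of $I_j$, and $|\tilde V_j|\le2|V_j|$.
\item $\|\tilde V_j-V_j\|_{L^1(I_j)}\,|D\theta_j|(\{t<T\})\le\eta2^{-j}$ for every depth $m\ge j+3$.
\end{itemize}
This is possible by Weierstrass' theorem, since for $m\ge j+3$ the function $\theta_j$ depends only on $N_1,\dots,N_{j+3}$ and on the parity of $m$. The norm $\|\tilde V_j-V_j\|_{L^1}$ can be taken as small as we wish.

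Define $\Phi_m$ by $\Phi_m(0)=0$ and
\[
\Phi_m'(\xi)=\begin{cases}
\xi\,(e^\xi,e^{2\xi})&\text{on }[-1,0],\\
\tilde V_j(\xi)&\text{on }I_j,\ j\le m-3,\\
V_j&\text{on }I_j,\ m-2\le j\le m,\\
(\xi-\xi_{m+1})(e^\xi,e^{2\xi})&\text{on }[\xi_{m+1},7].
\end{cases}
\]
The flux $\mff_m=\Phi_m(u)-c_mg(u)\vec e_2$ satisfies (H1)--(H3) with $\Sigma=\emptyset$. Let $u^m$ be its vanishing viscosity limit with datum $0$, given by Theorem~\ref{th:conv}.

We claim that, in $\{t<T\}$, $w_m$ is a quasi-solution for $\mff_m$ with a remainder of mass at most $C\eta$. Here $A(X,k)=-g(k)\pa_{x_2}c_m$. For $k\in[0,6]$, the coefficient $c_m$ cancels from $q(w_m,k)$. Replacing $V_j$ by $\tilde V_j$ changes this field by $\theta_j$ times a constant vector of length at most $\|\tilde V_j-V_j\|_{L^1}$. So the first inequality \eqref{quasi} follows from \eqref{approx} and \eqref{dc}.

For $k>6$ that inequality is trivial. For $k<0$ it follows from the second part of \eqref{approx}, since $q(w_m,k)=F(w_m)-F(k)$. The second inequality \eqref{quasi} then follows from $q(k,w_m)=q(w_m,k)-F(w_m)+F(k)$ and $\mu_m\ge0$. This proves the claim.

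Apply \eqref{sharpW} to $(u^m,w_m)$ and to $(w_m,u^m)$, and integrate over cones. This gives
\begin{equation}\label{close}
\|u^m-w_m\|_{L^1(Z')}\le C\eta .
\end{equation}

\smallskip\noindent
\emph{Step 3: the choice of viscosities.} At stage $m$ we choose $N_m$, then $\tilde V_{m-3}$, and then $\eps_m<1/m$. We take $\eps_m$ so small that the solution of \eqref{visc} with flux $\mff_m$ is within $\eta$ of $u^m$ in $L^1(Z')$.

At each later stage $i$, the choices of $N_i$ and $\tilde V_{i-3}$ can make $\|\mff_i-\mff_{i-1}\|_\infty$ arbitrarily small, while the Lipschitz constants in $u$ stay bounded. We make these norms so small that $\mff_i$ converges uniformly to a flux $\mff=\Phi-c\,g\,\vec e_2$, and that for every $m$, replacing $\mff_m$ by $\mff$ changes the solution with viscosity $\eps_m$ by at most $\eta$ in $L^1(Z')$. This imposes finitely many conditions at each stage.

By \eqref{parity} and \eqref{close}, the viscous solutions for $\mff$ satisfy
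\[
\Bigl|\int u_{\eps_m}\zeta\,dX-(-1)^mh_0|Z'|/4\Bigr|\le C\eta\qquad(m\ge3).
\]
For small $\eta$, the even and the odd subsequences have no common weak limit point.

\smallskip\noindent
\emph{Step 4: properties of the flux and of the limits.} Hypotheses (H1) and (H2) are clear. The derivative $\Phi'$ is continuous, because it vanishes at each $\xi_j$ and at $\xi_\infty$, and $V_j\to0$. Every interval contains a subinterval on which $g'$ is a polynomial and $\Phi_i'$ is a nonzero polynomial times $e^{i\xi}$. Such functions are linearly independent of each other and of polynomials. So $\mff$ is genuinely nonlinear.

For a genuinely nonlinear flux, Panov's theorem \cite{Pan} states that a bounded sequence is precompact in $L^1_{loc}$ if $\Div F(X,\min(\max(u_\eps,k_1),k_2))$ is precompact in $H^{-1}_{loc}$ for all $k_1<k_2$. By \eqref{V}, the distributions $\Div q(u_\eps,k)-\eps\Delta_x(u_\eps-k)^+$ are locally bounded measures, uniformly in $\eps$. The energy estimate, with $c\in BV_{loc}$, bounds $\eps|\nabla_xu_\eps|^2$ in $L^1_{loc}$. Murat's lemma now verifies Panov's hypothesis. So the even and odd subsequences have distinct strong limit points. As in Section~\ref{sec:pos}, these are weak solutions attaining $u_0$.

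Finally, $\dv^s\mff(k)=-g(k)(\pa_{x_2}c)^s\le0$ and $g(7)=0$. Hence
\[
|\dv^s\mff(k)|=-\sgn(7-k)\dv^s\mff(k)\qquad\text{for all }k\in[a,b].
\]
Pass to the limit in \eqref{V} and add the two inequalities. This gives \eqref{AMineq} for both limits, with $p_u=7$ on a Lebesgue null set carrying $(\pa_{x_2}c)^s$ and $p_u=u$ elsewhere.

For $d>2$, add the components $\Phi_i(u)=e^{iu}$, $3\le i\le d$. The flux remains genuinely nonlinear. The viscous solutions are unchanged, since they do not depend on $x_3,\dots,x_d$. \qed

\section{Conclusion}
For $BV$ fluxes satisfying (H1) and (H2), the standard vanishing viscosity method gives a well-posed Cauchy problem as soon as the divergence has no Cantor part. No nonlinearity condition and no geometric condition are needed. In dimension $d\ge2$, a Cantor part can destroy both the convergence of the method and uniqueness for \eqref{AMineq}.

We leave three questions open. The first is whether \eqref{AMineq} alone gives uniqueness under (H1)--(H3) when strong traces are not known to exist. The second is whether the convergence in Proposition~\ref{prop:1d} is always strong. The third is whether $\Phi$ in Theorem~\ref{th:counter} can be taken smooth.

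\end{document}
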